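\documentclass[12pt,a4paper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\sfN}{\mathsf N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\STEP}[1]{\par\smallskip\noindent\underline{\em #1}\ }

\begin{document}

\title{Uniqueness and stability of similarity profiles\\ for reversible reaction-diffusion systems}
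\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the diffusive mixing of two equilibria of a reversible mass-action reaction with any number of species and of any order. Using a nonlocal maximum principle, we show that there is exactly one similarity profile for all diffusion constants and all limit states. If the diffusion constants differ by a factor of at most $\ee^\pi$, this profile attracts all solutions with bounded initial data having these limits, without any smallness assumption. For positive limits we obtain the optimal rate. The convergence theory extends to reaction networks and to every space dimension. Finally, we construct a reaction with three widely separated diffusion constants whose unique profile is linearly unstable.
\end{abstract}

\section{Introduction}

When two large reservoirs of a reacting mixture are brought into contact, a mixing zone of width $\sqrt t$ forms between them. One expects that its shape is eventually determined by the two reservoir states alone. We examine this expectation for the general reversible reaction
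\begin{equation}\label{eq:Reaction}
\sum_{i\in I}\alpha_iX_i\ \rightleftharpoons\ \sum_{j\in J}\beta_jX_j ,
\end{equation}
where the reactants $I$ and the products $J$ partition $\{1,\dots,n\}$ into two nonempty sets, and the coefficients are positive integers. We extend $\alpha$ and $\beta$ by zero to vectors in $\R^n$ and set $\nu=\beta-\alpha$. The concentrations $c(t,x)\in{[0,\infty[}^n$ satisfy
\begin{equation}\label{eq:RDS}
c_t=Dc_{xx}+k\big((c/w)^\alpha-(c/w)^\beta\big)\,\nu\quad\text{for }t>0,\ x\in\R .
\end{equation}
Here $k>0$, the vector $w$ is a positive equilibrium, $(c/w)^\alpha=\prod_i(c_i/w_i)^{\alpha_i}$, and $D=\operatorname{diag}(d_i)$ with $d_i>0$. We write $d_*=\min d_i$ and $d^*=\max d_i$.

In the variables $\tau=\log t$ and $y=x/\sqrt t$ the reaction carries the factor $\ee^\tau$. This drives $c$ to the set of equilibria $\calM=\{c\ge0\mid(c/w)^\alpha=(c/w)^\beta\}$. Hence, the candidates for the longtime limit are the solutions of the \emph{profile equation}
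\begin{equation}\label{eq:Profile}
DC''+\frac y2\,C'+\lambda\,\nu=0,\qquad C(y)\in\calM,\qquad C(\pm\infty)=C_\pm,
\end{equation}
in which the scalar reaction flux $\lambda$ is an unknown Lagrange multiplier.

Mielke and Schindler \cite{MiS23a}, extending \cite{GaM98}, solved this problem when the diffusion system for the conserved quantities is monotone. This is always so for $n=2$. Already for $X_1+X_2\rightleftharpoons X_3$ their theory needs $3-\sqrt8<d_j/d_3<3+\sqrt8$ for $j=1,2$, and it gives nonnegative profiles only if $C_+$ is close to $C_-$. The case of initially separated reactants, studied formally and numerically in \cite{CDKR93,Koz02}, is posed there as an open question. Convergence to the profile is proved in \cite{MiS23b} for two species, under a flatness condition unless the two stoichiometric coefficients agree. We also refer to \cite{GaS22} for the relaxation of bounded solutions for $X_1\rightleftharpoons2X_2$, and to \cite{CrH16} for irreversible reactions between two species. For $n=2$ the constrained problem is scalar and has a comparison principle. For $n\ge3$ it is a cross-diffusion system with $n-1$ components.

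Our first main result, Theorem \ref{th:Unique}, states that \eqref{eq:Profile} has \emph{exactly one solution for every reaction \eqref{eq:Reaction}, all diffusion constants, and all $C_\pm\in\calM$}. The reason is a maximum principle for a second primitive of $\lambda$. We show in Section \ref{se:Unique} that the difference of two profiles has the form
\[
\frac{d_i}{\nu_i}\,(C_i-\wt C_i)=H-\calK_iH\quad\text{for }i=1,\dots,n,
\]
with a single scalar function $H$ and averaging operators $\calK_i$ having positive kernels. At a maximum of $H$ all $n$ expressions are positive, which the mass-action law forbids.

In Section \ref{se:Monotone} we prepare the dynamical theory by constructing scalar products for which the constrained system is monotone on all of $\calM$. Wirtinger's inequality provides one whenever
\begin{equation}\label{eq:Ratio}
d^*/d_*\le\ee^\pi\approx23.1,
\end{equation}
independently of the number of species and of the order. If the $d_i$ take at most three values, the ratio may be as large as $69$, and for two values it is arbitrary. For $X_1+X_2\rightleftharpoons X_3$ on bounded domains, the fast-reaction limit was justified in \cite{BPR12}. There, too, uniqueness of weak solutions of the limit system is obtained by a monotonicity argument under a restriction on the $d_i$.

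Section \ref{se:Stability} contains the second main result. Under these conditions, every solution of \eqref{eq:RDS} with bounded initial data tending to $C_\pm$ converges to the profile, see Theorem \ref{th:Cvg}. Neither the jump $C_+-C_-$ nor the initial distance to the profile has to be small, and concentrations may vanish. For positive $C_\pm$ and integrable perturbations of the step, Theorem \ref{th:Rate} gives the optimal estimate
\[
\sup_{y_0\in\R}\int_{y_0}^{y_0+1}\Big|\sqrt{c(t,\sqrt t\,y)}-\sqrt{C(y)}\,\Big|^2\dd y\le\frac Kt .
\]
Theorem \ref{th:Cvg} is proved for networks with detailed balance on $\R^N$, and it characterizes the domain of attraction of each profile exactly.

In Section \ref{se:Unstable} we show that stability, unlike uniqueness, does depend on the diffusion constants. There is a reaction \eqref{eq:Reaction} with three different values of $d_i$ whose profile is linearly unstable. We do not study the nonlinear dynamics near this profile, and we do not claim that the constant in \eqref{eq:Ratio} is optimal.

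Throughout, $K$ denotes constants that may change from line to line.

\section{Uniqueness and existence of profiles}\label{se:Unique}

By a profile we mean a continuous function $C$ that solves \eqref{eq:Profile} for some distribution $\lambda$. In the variables $Z_i=C_i/\nu_i$ the differential equation says that
\begin{equation}\label{eq:Common}
\calL_iZ_i\ \text{ does not depend on $i$},\qquad\text{where }\calL_i=d_i\partial_y^2+\frac y2\,\partial_y .
\end{equation}
We call $z\in\R^n$ \emph{mixed} if $\min_iz_i\le0\le\max_iz_i$. The basic property of the reaction is
\begin{equation}\label{eq:Mixed}
c,\wt c\in\calM\quad\Longrightarrow\quad\big((c_i-\wt c_i)/\nu_i\big)_i\ \text{ is mixed}.
\end{equation}
Indeed, strictly increasing all products and strictly decreasing all reactants destroys the equilibrium.

\begin{lemma}[Maximum principle]\label{le:MaxPr}
Let $z:\R\to\R^n$ be measurable, let it satisfy \eqref{eq:Common}, and assume $|z(y)|\le K\ee^{-|y|/2}$. If $z(y)$ is mixed for almost all $y$, then $z=0$.
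\end{lemma}

\begin{proof}
\STEP{Step 1. A common potential:} The functions
\begin{equation}\label{eq:H}
H_i(y)=d_iz_i(y)+\int_{-\infty}^y\Big(\eta-\frac y2\Big)z_i(\eta)\dd\eta
\end{equation}
satisfy $H_i''=\calL_iz_i$ and vanish at $-\infty$. Hence they all equal one function $H$. For $y\to+\infty$ we have $H(y)=m_1-m_0y/2+o(1)$, where $m_0=\int z_i\dd y$ and $m_1=\int yz_i\dd y$. In particular, these moments do not depend on $i$.

\STEP{Step 2. Inversion of \eqref{eq:H}:} Fix $i$ and set
\[
E_i(y)=\int_{-\infty}^y\frac{\ee^{-\eta^2/(4d_i)}}{\sqrt{4\pi d_i}}\dd\eta,\qquad
g_i(\eta)=\frac{E_i(\eta)}{d_iE_i'(\eta)}=\frac1{d_i}\int_0^\infty\ee^{(2\eta\xi-\xi^2)/(4d_i)}\dd\xi .
\]
Then $d_ig_i'-\frac\eta2g_i=1$. The last representation shows $g_i''>0$ and $g_i^{(l)}(\eta)=O(|\eta|^{-1-l})$ for $\eta\to-\infty$.

For fixed $y$ put $\Phi(\eta)=E_i(-y)g_i(\eta)$ for $\eta\le y$, and $\Phi(\eta)=E_i(y)g_i(-\eta)$ for $\eta\ge y$. This function is continuous. The expression $d_i\Phi'-\frac\eta2\Phi$ equals $E_i(-y)$ for $\eta<y$ and $-E_i(y)$ for $\eta>y$, so $d_i\Phi'$ jumps by $-1$ at $y$. Integrations by parts give
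\[
\int_\R\Phi\,\calL_i\phi\dd\eta=-\phi(y)\quad\text{and}\quad d_i\int_\R\Phi\,\psi''\dd\eta=(\calK_i\psi)(y)-\psi(y)
\]
for $\phi\in\mathrm C_c^\infty(\R)$ and for smooth $\psi$ that are affine near $\pm\infty$, where
\begin{equation}\label{eq:K}
(\calK_i\psi)(y)=d_iE_i(-y)\int_{-\infty}^yg_i''(\eta)\psi(\eta)\dd\eta+d_iE_i(y)\int_y^\infty g_i''(-\eta)\psi(\eta)\dd\eta .
\end{equation}
Thus $\calK_i$ has a strictly positive kernel and reproduces affine functions. It maps functions of at most linear growth to continuous functions. Combining the two identities we obtain
\begin{equation}\label{eq:Repr}
d_iz_i=H-\calK_iH,
\end{equation}
first for $z_i\in\mathrm C_c^\infty(\R)$, and then almost everywhere for general $z_i$ by approximation in $\mathrm L^1(\R;(1{+}|y|)\dd y)$.

\STEP{Step 3. An impossible configuration:} Let $\ell$ be affine, let $\mathcal J$ be a closed interval, and let $S<\infty$ be the essential supremum of $H-\ell$ on $\mathcal J$. Suppose that the sets $\{y\in\mathcal J\mid H-\ell>S-\delta\}$ are bounded for small $\delta>0$, and that
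\begin{equation}\label{eq:Imposs}
\calK_i(H-\ell)<S\quad\text{on $\mathcal J$ for all }i.
\end{equation}
By continuity, \eqref{eq:Imposs} holds with a uniform gap on bounded subsets of $\mathcal J$. Since \eqref{eq:Repr} is also valid for $H-\ell$, all $z_i$ are then positive on a common set of positive measure. This contradicts the assumption.

\STEP{Step 4. Conclusion:} Assume $H\ne0$. After replacing $z$ by $-z$ if necessary, we have either $m_0>0$, or else $m_0=0$, $m_1\ge0$, and $S_0:=\operatorname{ess\,sup}H>0$. If $m_0>0$, then Step 3 applies with $\mathcal J=\R$ and $\ell(y)=-m_0y/4$. If $m_0=0$ and $S_0>m_1$, it applies with $\mathcal J=\R$ and $\ell=0$.

In the remaining case we have $S_0=m_1=H(+\infty)>0$. We take $\mathcal J={[0,\infty[}$ and $\ell(y)=\eps y$. The corresponding supremum $S_\eps$ tends to $S_0$ for $\eps\to0^+$, and for all $y\ge0$ formula \eqref{eq:K} yields
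\[
\calK_i(H-\ell)(y)-S_\eps\le d_iE_i(-y)\int_{-\infty}^0g_i''(\eta)\big(H(\eta)-\eps\eta-S_\eps\big)\dd\eta .
\]
The integral does not depend on $y$. Its limit for $\eps\to0^+$ is negative, because $H\le S_0$ and $H(-\infty)=0$. So \eqref{eq:Imposs} holds for small $\eps$, which is again impossible. Hence $H=0$, and \eqref{eq:Repr} gives $z=0$.
\end{proof}

To eliminate the multiplier we work in $V=\R^n/\R\one$, where $\one=(1,\dots,1)^\top$, with the norm $\|[z]\|=\max_iz_i-\min_iz_i$. For mixed $z$ we have
\begin{equation}\label{eq:Osc}
\max_i|z_i|\le\|[z]\|\quad\text{and}\quad d_*\|[z]\|\le\|[Dz]\|\le d^*\|[z]\| .
\end{equation}
In this norm the flux estimate of \cite{MiS23a} needs no monotonicity.

\begin{lemma}[Decay of the flux]\label{le:Flux}
Let $Q:\R\to V$ be locally Lipschitz, with $Q=[Dv]$ and $Q'=-\frac y2[v]$ almost everywhere, where $v(y)$ is mixed. Then, for $0\le\eta\le y$,
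\[
\|Q(\pm y)\|\le\ee^{-(y^2-\eta^2)/(4d^*)}\,\|Q(\pm\eta)\| .
\]
\end{lemma}

\begin{proof}
We have $\|Q\|=\max_{i,j}(Q_i-Q_j)$. For almost all $y>0$ its derivative equals $(Q_i-Q_j)'=-\frac y2(v_i-v_j)$ for a maximizing pair $(i,j)$. Such a pair satisfies $v_i\ge0\ge v_j$, whence $v_i-v_j\ge\|Q\|/d^*$. The case $y<0$ follows by reflection.
\end{proof}

\begin{theorem}[Uniqueness and existence]\label{th:Unique}
For every reaction \eqref{eq:Reaction}, all $d_i>0$, and all $C_\pm\in\calM$, the profile equation \eqref{eq:Profile} has exactly one solution. It is Lipschitz continuous and satisfies
\begin{equation}\label{eq:Gauss}
|C'(y)|\le K\,\ee^{-y^2/(4d^*)}\,|C_+-C_-|,
\end{equation}
where $K$ depends only on $D$ and $\nu$. All components of $C$ are smooth and strictly positive, unless some reactant and some product are both absent from $C_-$ as well as from $C_+$.
\end{theorem}

\begin{proof}
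\STEP{Step 1. Extension of the constraint:} For $Z\in\R^n$ and $c_i=\nu_iZ_i$ we define
\[
F_J(Z)=\begin{cases}(c/w)^\beta&\text{if }\min_JZ_j\ge0,\\ \min_JZ_j&\text{otherwise},\end{cases}\qquad
F_I(Z)=\begin{cases}(c/w)^\alpha&\text{if }\max_IZ_i\le0,\\ -\max_IZ_i&\text{otherwise},\end{cases}
\]
and $\Sigma=\{F_J=F_I\}$. A point of $\Sigma$ satisfies either $c\in\calM$ or $\max_IZ_i=-\min_JZ_j>0$. The continuous function $F_J-F_I$ increases strictly if all $Z_i$ do, so the difference of two points of $\Sigma$ is mixed. It tends to $\pm\infty$ along each line of direction $D^{-1}\one$. Hence $\Sigma\ni Z\mapsto[DZ]\in V$ is a bijection. By \eqref{eq:Osc}, its inverse $\mathcal Z$ is globally Lipschitz.

\STEP{Step 2. The shooting map:} For $Z=\mathcal Z(p)$ condition \eqref{eq:Common} reads $p''+\frac y2[\mathcal Z(p)]'=0$. This is equivalent to the system
\[
p'=q-\frac y2[\mathcal Z(p)],\qquad q'=\frac12[\mathcal Z(p)].
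\]
Its solutions are global, and they are determined by $(p(0),p'(0))$ and depend continuously on these data. The function $Z$ is locally Lipschitz, and $Z'$ is mixed, being a limit of mixed difference quotients. Lemma \ref{le:Flux} with $Q=p'$ gives
\begin{equation}\label{eq:Zprime}
d_*\max_i|Z_i'(y)|\le\|p'(y)\|\le\ee^{-y^2/(4d^*)}\|p'(0)\| .
\end{equation}
Thus $T:(p(0),p'(0))\mapsto(p(-\infty),p(+\infty))$ is a continuous map of $V^2$ into itself. Lemma \ref{le:MaxPr} applies to the difference of two solutions with the same limits, so $T$ is injective.

\STEP{Step 3. Surjectivity:} We claim $\|p'(0)\|\le K|Z(+\infty)-Z(-\infty)|$ with $K$ depending only on $D$. Otherwise there are solutions $Z^l$ (possibly for different $\Sigma$) such that the functions $z^l=(Z^l-Z^l(-\infty))/\|(p^l)'(0)\|$ satisfy $z^l(+\infty)\to0$. By \eqref{eq:Zprime}, a subsequence converges uniformly to a function satisfying the assumptions of Lemma \ref{le:MaxPr}, that is, to $0$. The second derivatives $[Dz^l]''=-\frac y2[z^l]'$ are uniformly bounded, so $[Dz^l]'(0)\to0$. This contradicts the normalization.

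The claim and \eqref{eq:Zprime} show that $T$ is proper, so its range is closed. The range is open by invariance of domain. Hence $T$ is bijective, and \eqref{eq:Gauss} holds.

\STEP{Step 4. Positivity:} Let $Z$ be the solution whose limits correspond to $C_\pm\in\calM$. Suppose that some component of $C=(\nu_iZ_i)_i$ is not positive at some point. By Step 1, the number $\mu=\sup_y\max_IZ_i(y)$ is then nonnegative and attained at some $y_0$. Moreover, there are $i\in I$ and $j\in J$ such that $\mu-Z_i$ and $\mu+Z_j$ are nonnegative on $\R$ and vanish at $y_0$. Put
\[
u=(\mu-Z_i)+(\mu+Z_j),\qquad v=d_i(\mu-Z_i)+d_j(\mu+Z_j)\ge d_*u\ge0 .
\]
Then $v\in\mathrm C^1(\R)$, $v(y_0)=v'(y_0)=0$, and $v''=-\frac y2u'$. Integration gives $v'=-\frac y2u+\frac12\int_{y_0}^yu\dd\eta$, so $v\equiv0$ by Gronwall's lemma. Since $C_\pm\ge0$, this forces $\mu=0$ and $C_i\equiv C_j\equiv0$. Thus $C$ always takes values in $\calM$, and it is positive except in the stated case.

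Near positive equilibria $\mathcal Z$ is smooth by the implicit function theorem, so positive profiles are smooth.
\end{proof}

\section{Monotonicity in an adapted scalar product}\label{se:Monotone}

In this and the next section we allow for a network with detailed balance on $\R^N$,
\begin{equation}\label{eq:Network}
c_t=D\Delta c+\sum_rk_r(A_r-B_r)(\beta^r-\alpha^r),\qquad A_r=(c/w)^{\alpha^r},\quad B_r=(c/w)^{\beta^r},
\end{equation}
with finitely many $\alpha^r,\beta^r\in\mathbb N_0^n$ and $k_r>0$. We set $\calS=\operatorname{span}_r\{\beta^r-\alpha^r\}$ and $\calM=\{c\ge0\mid A_r=B_r\text{ for all }r\}$. Our condition is that there are $\kappa>0$ and a symmetric positive semidefinite matrix $G$ with
\begin{equation}\label{eq:M}\tag{M}
\ker G=\calS\quad\text{and}\quad G(c-\wt c)\cdot D(c-\wt c)\ge\kappa|c-\wt c|^2\ \text{ for all }c,\wt c\in\calM .
\end{equation}
We measure the distance between two diffusion constants by the angle
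\[
\vartheta(a,b)=\arccos\frac{2\sqrt{ab}}{a+b}=\int_0^{\frac12|\log(a/b)|}\frac{\dd s}{\cosh s}\ \in\ {[0,\pi/2[}.
\]
The integral is concave in its upper limit, so $\vartheta$ is a metric.

\begin{proposition}[Criteria for monotonicity]\label{pr:M}
Let $\hat d_1<\dots<\hat d_m$ be the distinct values of the $d_i$, and set $\vartheta_{ij}=\vartheta(\hat d_i,\hat d_j)$. Condition \eqref{eq:M} holds in each of the following cases.
\begin{itemize}
\item[(a)] The network is one reaction \eqref{eq:Reaction} and $\sum_{i<m}\vartheta_{i,i+1}<\pi/2$. This includes $d^*/d_*\le\ee^\pi$ and $m\le2$.
\item[(b)] The network is one reaction \eqref{eq:Reaction}, $m=3$, and $\vartheta_{12}+\vartheta_{23}+\vartheta_{13}<\pi$. This includes $d^*/d_*\le69$.
\item[(c)] The positive equilibria are dense in $\calM$ and $d^*/d_*<\gamma_\calS$, where $\gamma_\calS>1$ depends only on $\calS$. For $\dim\calS^\perp=1$ one may take $\gamma_\calS=\infty$.
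\end{itemize}
In the cases (a) and (b) we even have $Gv\cdot Dv\ge\kappa|v|^2$ whenever $(v_i/\nu_i)_i$ is mixed.
\end{proposition}

\begin{proof}
\STEP{Step 1. Reduction for one reaction:} We use the variables $z_i=v_i/\nu_i$. By \eqref{eq:Mixed} and compactness, it suffices to find $G\ge0$ with kernel $\R\one$ and $Gz\cdot Dz>0$ for all mixed $z\ne0$.

We may assume $n=m$ and $d_i=\hat d_i$. Indeed, choose one representative species for each value, and let $i'$ be the representative with $d_{i'}=d_i$. To the form $Gz\cdot z$ found for the representatives we add $\Lambda\sum_i(z_i-z_{i'})^2$. This adds $\Lambda\sum_id_i(z_i-z_{i'})^2\ge0$ to $Gz\cdot Dz$. On the mixed unit vectors where this term vanishes we already have positivity, so a large $\Lambda$ suffices.

\STEP{Step 2. Case (a):} Let $Gz\cdot z=\sum_{i<m}\cot(\vartheta_{i,i+1})(z_{i+1}-z_i)^2$. Put $s_1=0$ and $s_{i+1}=s_i+\vartheta_{i,i+1}$. Define the continuous function $f$ on $[0,s_m]$ by $f(s_i)=f_i:=\sqrt{d_i}\,z_i$ and $f''+f=0$ between the nodes. Then
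\[
Gz\cdot Dz=\sum_{i<m}\frac{(f_i^2+f_{i+1}^2)\cos\vartheta_{i,i+1}-2f_if_{i+1}}{\sin\vartheta_{i,i+1}}=\int_0^{s_m}\big(f'^2-f^2\big)\dd s .
\]
If $z\neq0$ is mixed, then $f$ has a zero, and Wirtinger's inequality gives $\int f'^2\ge(\pi/(2s_m))^2\int f^2$. As $s_m<\pi/2$, the form is positive. For $m\ge2$ we have $s_m<\frac12\log(d^*/d_*)$, which explains the number $\ee^\pi$.

\STEP{Step 3. Case (b):} The matrices $G\ge0$ with kernel $\R\one$ are exactly the Gram matrices of the sides $q_1,q_2,q_3$ of nondegenerate triangles, where $q_1+q_2+q_3=0$. Let $\gamma_{ij}$ be the interior angle between $q_i$ and $q_j$. On the $(z_i,z_j)$-plane we have
\[
Gz\cdot Dz=d_i|q_i|^2z_i^2+d_j|q_j|^2z_j^2-(d_i+d_j)|q_i||q_j|\cos(\gamma_{ij})\,z_iz_j .
\]
This is positive definite if and only if
\begin{equation}\label{eq:Angles}
\vartheta_{ij}<\gamma_{ij}<\pi-\vartheta_{ij}.
\end{equation}
By assumption there are angles $\gamma_{ij}>\vartheta_{ij}$ with sum $\pi$. The upper bounds in \eqref{eq:Angles} then follow from the triangle inequality for $\vartheta$. A mixed $z\neq0$ lies on the segment from $z-(\max z_i)\one$ to $z-(\min z_i)\one$. The form is affine on this segment, and both end points are nonzero and lie in coordinate planes. Hence $Gz\cdot Dz>0$. For $d^*/d_*\le69$, concavity bounds the sum of the $\vartheta_{ij}$ by $2\vartheta(1,\sqrt{69})+\vartheta(1,69)<3.14$.

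\STEP{Step 4. Case (c):} For positive equilibria, $v=c-\wt c$ has the same sign pattern as $\mu=\log c-\log\wt c\in\calS^\perp$. Every nonzero vector in the closed cone of this sign pattern has a positive product with $\mu$, so it does not lie in $\calS$. There are finitely many sign patterns. Hence $|v|\le\chi|Gv|$ with $\chi=\chi(\calS)$, where $G$ is the orthogonal projection onto $\calS^\perp$. (This is Stewart's bound \cite{Ste89}.) Therefore
\[
2\,Gv\cdot Dv\ge\big(d^*+d_*-\chi(d^*-d_*)\big)|Gv|^2 ,
\]
which is coercive for $d^*/d_*$ close to $1$. If $\calS^\perp=\R q$ with $|q|=1$, then $Gv\cdot Dv=(q\cdot v)(q\cdot Dv)\ge d_*|Gv|^2$, since all $q_iv_i$ have one sign. The estimates extend to $\calM$ by density.
\end{proof}

\section{Global stability of profiles}\label{se:Stability}

For reactions of high order, global classical solutions are not available in general. We therefore use only the conservation laws and the local entropy inequality. With $\lambda_{\mathrm B}(s)=s\log s-s+1$ let
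\[
h(c)=\sum_iw_i\lambda_{\mathrm B}(c_i/w_i),\qquad h_D(c)=\sum_id_iw_i\lambda_{\mathrm B}(c_i/w_i),
\]
\[
\varrho_r(c)=\frac{A_r-B_r}{1+A_r+B_r},\qquad\calD(c)=\sum_r\varrho_r(c)^2 .
\]
We call $c\ge0$ an \emph{entropy solution} with rate $k>0$ and initial datum $c(0)=c_0\in\mathrm L^\infty$ if $\sup_{x_0}\int_0^T\!\int_{B_1(x_0)}h(c)^2\dd x\dd t<\infty$ for all $T$, if $\nabla\sqrt{c_i}\in\mathrm L^2_{\mathrm{loc}}$, and if
\begin{subequations}\label{eq:Entropy}
\begin{align}
&\partial_t(Gc)=\Delta(GDc),\label{eq:Cons}\\
&\partial_th(c)-\Delta h_D(c)+\sum_i4d_i|\nabla\sqrt{c_i}|^2+k\,\calD(c)\le0.\label{eq:Ent}
\end{align}
\end{subequations}
Both relations are understood in the weak form, integrated between any two times of a set of full measure that contains $0$. All times below are taken from this set. Note that \eqref{eq:Cons} depends on $G$ only through $\ker G=\calS$.

Because of $|\log(A_r/B_r)|\ge|\varrho_r|$, the usual entropy calculation shows that every classical solution of \eqref{eq:Network} that is bounded on bounded time intervals is an entropy solution with $k=\min k_r$. See \cite{Sou18} for global existence for quadratic systems. The same calculation applies if the $r$th rate is divided by $1+\eps(A_r+B_r)$ with $0<\eps\le1$. These regularized systems have bounded reaction terms, so they have global solutions for all $c_0$. By \eqref{eq:Apriori} below, their almost everywhere limits for $\eps\to0$ are entropy solutions too. Thus we also cover renormalized solutions constructed by such a limit, as in \cite{Fis15}.

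We use the weight $\omega(x)=\exp(-\sqrt{1+|x-x_0|^2})$, and no constant will depend on $x_0$. Double integrals are taken over ${]0,1[}\times\R^N$, and $\|U\|_{-1}^2=\langle U,(1-\Delta)^{-1}U\rangle$. The next lemma is a weighted form of the duality estimate of \cite{PiS97}, which was applied to the entropy density in \cite{DFPV07}.

\begin{lemma}[Weighted $\mathrm H^{-1}$ estimate]\label{le:Dual}
Assume $\iint\omega^2e^2<\infty$, $|u|+|v|\le K_0e$, and $u\cdot v\ge\kappa e^2-f$ with $f\ge0$. Let $\partial_tu=\Delta v$ hold weakly with $u(0)=u_0\in\mathrm L^\infty$. Then
\[
\iint\omega^2e^2\le K\Big(\|\omega u_0\|_{-1}^2+\iint\omega^2f\Big)\quad\text{with }K=K(K_0,\kappa,N).
\]
For scalar $u,u_0\ge0$ it suffices to assume $\partial_tu\le\Delta v$.
\end{lemma}

\begin{proof}
We have $\omega\Delta v=(\Delta-1)(\omega v)+F$ with $F=(\omega+\Delta\omega)v-2\operatorname{div}(v\nabla\omega)$, and $\|F\|_{-1}\le K\|\omega e\|_{\mathrm L^2}$. We test the equation for $\omega u$ with $(1-\Delta)^{-1}(\omega u)$, which is nonnegative if $u$ is. To justify this, extend $(u,v)$ by $(u_0,0)$ to $t<0$ and mollify in space and time. We obtain, in integrated form,
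\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\omega u\|_{-1}^2+\kappa\|\omega e\|_{\mathrm L^2}^2\le\int\omega^2f\dd x+K\|\omega u\|_{-1}\|\omega e\|_{\mathrm L^2}.
\]
The inequalities of Young and Gronwall give the result.
\end{proof}

We first apply the lemma to $u=e=h(c)$ and $v=h_D(c)$, and then test \eqref{eq:Ent} with $\omega^2$. This gives, for every entropy solution,
\begin{equation}\label{eq:Apriori}
\iint\omega^2\big(h(c)^2+k\,\calD(c)\big)\le K,
\end{equation}
where $K$ depends on $\|c_0\|_{\mathrm L^\infty}$ but not on $k$.

The criterion in the following theorem is an analogue for systems of the stabilization criterion for the heat equation in \cite{ReE66}.

\begin{theorem}[Self-similar asymptotics]\label{th:Cvg}
Assume \eqref{eq:M}, and let $c_\infty:\R^N\to{[0,\infty[}^n$ be bounded, measurable, and homogeneous of degree $0$. Then the constrained problem
\begin{equation}\label{eq:Constr}
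\partial_t(G\ol c)=\Delta(GD\ol c),\qquad\ol c(t,x)\in\calM,\qquad G\ol c(0)=Gc_\infty
\end{equation}
has exactly one weak solution with $\iint\omega^2|\ol c|^2<\infty$. It has the form $\ol c(t,x)=C(x/\sqrt t)$ with $C\in\mathrm L^2_{\mathrm{loc}}(\R^N;\calM)$. For every entropy solution $c$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $Gc_0(L\,\cdot)\overset*\rightharpoonup Gc_\infty$ in $\mathrm L^\infty(\R^N)$ for $L\to\infty$;
\item[(ii)] $c(t,\sqrt t\ \cdot)\to C$ in $\mathrm L^1_{\mathrm{loc}}(\R^N)$ for $t\to\infty$.
\end{itemize}
\end{theorem}

For \eqref{eq:RDS} and the step function with $c_\infty(x)=C_\pm$ for $\pm x>0$, the uniqueness shows that $C$ is the profile from Theorem \ref{th:Unique}. Condition (i) then holds for all bounded $c_0$ with $c_0(\pm\infty)=C_\pm$.

\begin{proof}
\STEP{Step 1. Comparison of two solutions:} The function $h$ is superlinear, and $\calD$ is continuous with zero set $\calM$. Hence for each $\eps>0$ there is $K_\eps$ with
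\[
\dist(c,\calM)^2\le\eps\big(1+h(c)^2\big)+K_\eps\calD(c).
\]
By \eqref{eq:Apriori}, $\iint\omega^2\dist(c,\calM)^2$ tends to $0$ for $k\to\infty$, uniformly for bounded sets of initial data. Replacing $c$ and $\wt c$ by nearest points in $\calM$, condition \eqref{eq:M} gives
\[
G(c-\wt c)\cdot D(c-\wt c)\ge\frac\kappa2|c-\wt c|^2-K\dist(c,\calM)^2-K\dist(\wt c,\calM)^2 .
\]
For two solutions of \eqref{eq:Cons} we use Lemma \ref{le:Dual} with $u=G^{1/2}(c-\wt c)$, $v=G^{1/2}D(c-\wt c)$, and $e=|c-\wt c|$. The result is
\begin{equation}\label{eq:Compare}
\iint\omega^2|c-\wt c|^2\le K\|\omega G(c_0-\wt c_0)\|_{-1}^2+K\iint\omega^2\big(\dist(c,\calM)^2+\dist(\wt c,\calM)^2\big).
\end{equation}
In particular, \eqref{eq:Constr} has at most one solution.

\STEP{Step 2. Convergence in space-time:} Let $c$ be an entropy solution satisfying (i). Such solutions exist, as the regularized system with $c_0=c_\infty$ shows. The function $c^L(t,x)=c(L^2t,Lx)$ is an entropy solution with rate $kL^2$. By (i) and Rellich's theorem, $\omega Gc^L(0)\to\omega Gc_\infty$ strongly in $\mathrm H^{-1}$. Hence \eqref{eq:Compare} shows that $\omega c^L$ is a Cauchy family in $\mathrm L^2$ for $L\to\infty$. The limit $\ol c$ of $c^L$ solves \eqref{eq:Constr}. For $0<\ell\le1$ we have $\ol c(\ell^2t,\ell x)=\lim c^{\ell L}(t,x)=\ol c(t,x)$, so $\ol c$ is self-similar.

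\STEP{Step 3. Convergence at fixed times:} We have to show $c^L(1)\to C$. Let $0\le\varphi\in\mathrm C_c^\infty(\R^N)$. From \eqref{eq:Ent} and \eqref{eq:Apriori} we get
\[
\int\varphi\,h(c^L(1))\dd x\le\frac1\delta\int_{1-\delta}^1\int\varphi\,h(c^L)\dd x\dd t+K\sqrt\delta .
\]
Letting first $L\to\infty$ and then $\delta\to0$ yields
\begin{equation}\label{eq:Limsup}
\limsup_{L\to\infty}\int\varphi\,h(c^L(1))\dd x\le\int\varphi\,h(C)\dd x.
\end{equation}
Thus $c^L(1)$ is weakly precompact in $\mathrm L^1_{\mathrm{loc}}$. Every limit point $\hat c$ satisfies $h(\hat c)\le h(C)$ almost everywhere, and $G\hat c=GC$ by \eqref{eq:Cons}.

On each set $(c+\calS)\cap{[0,\infty[}^n$ the strictly convex function $h$ has a unique minimizer. It lies in $\calM$, because the reaction ODE preserves this set and decreases $h$ at least at the rate $(\min k_r)\calD$. By \eqref{eq:M} the set contains no other point of $\calM$. Hence $\hat c=C$.

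We conclude as in \cite{Vis84}. By \eqref{eq:Limsup} and weak lower semicontinuity, the nonnegative function $h(c^L(1))+h(C)-2h\big(\frac12(c^L(1)+C)\big)$ tends to $0$ in $\mathrm L^1_{\mathrm{loc}}$. Strict convexity gives local convergence in measure, and Vitali's theorem gives (ii).

\STEP{Step 4. The converse:} If (ii) holds, then \eqref{eq:Apriori} implies $c^L\to\ol c$ in $\mathrm L^1_{\mathrm{loc}}([0,1]\times\R^N)$. Passing to the limit in the weak form of \eqref{eq:Cons} gives (i).
\end{proof}

\begin{theorem}[Optimal rate]\label{th:Rate}
Consider \eqref{eq:RDS} under condition (a) or (b) of Proposition \ref{pr:M}. Let $C_\pm\in\calM$ be strictly positive, let $c_\infty$ be the associated step function, and let $C$ be the profile. Then for every entropy solution with $c_0-c_\infty\in\mathrm L^1(\R)$ there is $K$ such that
\[
\sup_{y_0\in\R}\int_{y_0}^{y_0+1}\sum_i\Big(\sqrt{c_i(t,\sqrt t\,y)}-\sqrt{C_i(y)}\,\Big)^2\dd y\le\frac Kt\quad\text{for }t\ge1 .
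\]
\end{theorem}

The exponent cannot be improved. For $X_1\rightleftharpoons X_2$ with $d_1=d_2$, the translate $C((x-1)/\sqrt t)$ is an exact solution that attains it.

\begin{proof}
\STEP{Step 1. The rate in space-time:} By Theorem \ref{th:Unique}, $\ol c(t,x)=C(x/\sqrt t)$ takes values in a compact set of positive equilibria. For $z\in\R^n$ let
\begin{equation}\label{eq:m}
m(z)\ \text{ be the point of }[\min z_i,\max z_i]\text{ closest to }0,
\end{equation}
so that $z-m(z)\one$ is mixed. For $c\ge0$ put $v=c-\ol c$ and $m=m((v_i/\nu_i)_i)$. The function $\varrho=\varrho_1$ increases with the reactants and decreases with the products.

If $m>0$, then $\ol c+m\nu\ge0$, so $m\le K$ and $\varrho(c)\le\varrho(\ol c+m\nu)\le-m/K$. The case $m<0$ is symmetric. Thus $m^2\le K\calD(c)$, and the last assertion of Proposition \ref{pr:M}, applied to $v-m\nu$, gives
\[
Gv\cdot Dv\ge\frac\kappa2|v|^2-K\calD(c).
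\]
We take $c=c^L$. The embedding $\mathrm L^1(\R)\subset\mathrm H^{-1}(\R)$ gives $\|\omega(c^L(0)-c_\infty)\|_{-1}\le K/L$. Now Lemma \ref{le:Dual} and \eqref{eq:Apriori} with rate $kL^2$ yield
\begin{equation}\label{eq:RateL2}
\iint\omega^2|c^L-\ol c|^2\le K/L^2 .
\end{equation}

\STEP{Step 2. Relative entropy:} Write $c=c^L$, $L_i=\partial_t-d_i\partial_x^2$, $\mu_i=\log(\ol c_i/w_i)$, and $\eta_i=\ol c_i\lambda_{\mathrm B}(c_i/\ol c_i)$. Then
\[
(\sqrt{c_i}-\sqrt{\ol c_i})^2\le\eta_i\le Kv_i^2\quad\text{and}\quad\eta_i=w_i\lambda_{\mathrm B}(c_i/w_i)-w_i\lambda_{\mathrm B}(\ol c_i/w_i)-\mu_iv_i .
\]
We have $L_i\ol c_i=\nu_i\ol r$. The function $\ol r$ is bounded for $t\in[\frac12,1]$, by \eqref{eq:Zprime}, the equation for $p''$, and the smoothness of $\mathcal Z$. Moreover, $L_i\mu_i=\nu_i\ol r/\ol c_i+d_i(\partial_x\mu_i)^2$. Since $\mu\cdot\nu=0$, the conservation laws give $\sum_i\mu_iL_iv_i=0$. Inserting these identities into \eqref{eq:Ent}, the gradient terms combine to a square:
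\[
\sum_iL_i\eta_i\le-\sum_id_i\big(2\partial_x\sqrt{c_i}-\sqrt{c_i}\,\partial_x\mu_i\big)^2-kL^2\varrho(c)^2-\ol r\sum_i\frac{\nu_iv_i}{\ol c_i}.
\]
The last sum is bounded by $K(|\varrho(c)|+|v|^2)$ in absolute value. For small $|v|$ this is the Taylor expansion of $\varrho$ at $\ol c$, and for all other $v$ it is trivial. Young's inequality leads to $\sum_iL_i\eta_i\le K(L^{-2}+|v|^2)$.

We test with a cut-off function that vanishes for $t\le\frac12$ and equals $1$ on $\{1\}\times[y_0,y_0+1]$. With \eqref{eq:RateL2} for $x_0=y_0$ we obtain $\int_{y_0}^{y_0+1}\sum_i\eta_i(1,x)\dd x\le K/L^2$. This is the assertion at time $L^2$.
\end{proof}

\begin{example}[Two and three species]
(I) For $\alpha X_1\rightleftharpoons\beta X_2$ condition (a) always holds. So profiles with large jumps are globally attracting in the distance of Theorem \ref{th:Rate}. Their stability was left open in \cite{MiS23b}.

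(II) For $X_1+X_2\rightleftharpoons X_3$ and arbitrary $d_i$, Theorem \ref{th:Unique} provides a unique profile from $(1,0,0)^\top$ to $(0,1,0)^\top$, and it is smooth and positive. This answers the question in \cite[Sec.\,5.5]{MiS23a}. The profile is globally attracting if
\begin{equation}\label{eq:Triangle}
\vartheta(d_1,d_2)+\vartheta(d_2,d_3)+\vartheta(d_1,d_3)<\pi .
\end{equation}
For comparison, the monotonicity condition in \cite{MiS23a} means $\vartheta(d_j,d_3)<\pi/4$ for $j=1,2$.

For this reaction \eqref{eq:Triangle} is also necessary for \eqref{eq:M}. The tangent planes of $\calM$ are $\sum_iz_i/c_i=0$, and their normals take all positive directions. So \eqref{eq:M} implies definiteness on the three coordinate planes, and \eqref{eq:Angles} gives \eqref{eq:Triangle}. Whether the profile remains attracting when \eqref{eq:Triangle} fails is open.
\end{example}

\section{A reaction with an unstable profile}\label{se:Unstable}

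Let $C$ be a positive profile. We insert $c_i=C_i+\ee^{\sigma\tau}\nu_i\zeta_i(y)$ into the constrained system in the variables $(\tau,y)$ and linearize. This gives the eigenvalue problem
\begin{equation}\label{eq:EVP}
\calL_i\zeta_i-\sigma\zeta_i\ \text{ does not depend on }i,\qquad\sum_ia_i(y)\zeta_i(y)=0,
\end{equation}
where $a_i=\nu_i^2/C_i=\nu_i/Z_i$. In the cases (a) and (b) of Proposition \ref{pr:M} there is no bounded solution $\zeta\neq0$ with $\operatorname{Re}\sigma>0$. This follows by applying Lemma \ref{le:Dual} to the real and imaginary parts of $t^\sigma\zeta(x/\sqrt t)$. Hence the number three in the next theorem is minimal.

\begin{theorem}[Linear instability]\label{th:Unstable}
There are a reaction \eqref{eq:Reaction}, diffusion constants taking three values, and strictly positive $C_\pm\in\calM$ with the following property. For the unique profile, \eqref{eq:EVP} has an exponentially decaying solution $\zeta\ne0$ with $\operatorname{Re}\sigma>0$.
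\end{theorem}

In Steps 1 to 3 we treat \eqref{eq:EVP} for three components and a freely chosen measurable \emph{coefficient} $a:\R\to{[0,\infty[}^3\setminus\{0\}$. In Steps 4 to 6 we generate such a coefficient by a profile with many species, which share the three diffusion constants.

\begin{proof}
\STEP{Step 1. Instability is an open property:} Define the linear map $\sfN_a$ on $V$ by $\sfN_a[D\zeta]=[\zeta]$ whenever $a\cdot\zeta=0$. It is a continuous function of $a/|a|$, and $\|\sfN_a\|\le1/d_*$ by \eqref{eq:Osc}. In the complexification of $V$ we consider
\begin{equation}\label{eq:P}
P''=\sfN_{a(y)}\Big((\sigma+1)P-\frac y2P'\Big)+f,
\end{equation}
and we set $|P|_{\mathcal J}=\sup_{y\in\mathcal J}\ee^{|y|}(|P|+|P'|)$. A solution with $f=0$ and $0<|P|_\R<\infty$ gives a nonzero, exponentially decaying solution of \eqref{eq:EVP} through $[D\zeta]=(\sigma+1)P-\frac y2P'$ and $a\cdot\zeta=0$. Indeed, then $[\zeta]=P''$ and $[D\zeta]''=\sigma[\zeta]-\frac y2[\zeta]'$. We call $a$ \emph{unstable} if such a $P$ exists for some $\sigma$ with $\operatorname{Re}\sigma>0$.

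Let $U(y,\eta)$ be the propagator of $Q'=-\frac y2\sfN_aQ$. By Lemma \ref{le:Flux}, $|U(y,\eta)|\le K\ee^{-Y(y-\eta)/(2d^*)}$ for $y\ge\eta\ge Y>0$. Solutions with $|P|_{[Y,\infty[}<\infty$ and $P'(Y)=Q_0$ correspond, via $Q=P'$, to solutions of
\[
Q(y)=U(y,Y)Q_0+\int_Y^yU(y,\eta)\Big(f(\eta)-(\sigma+1)\sfN_{a(\eta)}\int_\eta^\infty Q(\xi)\dd\xi\Big)\dd\eta .
\]
Let $\sigma$ range over a fixed disc centered at $0$. For large $Y$, independent of $a$, the right-hand side is a contraction for the norm $\sup\ee^y|Q(y)|$. So there is a unique such solution, it is analytic in $\sigma$, and
\begin{equation}\label{eq:Tail}
|P|_{[Y,\infty[}\le K\big(|Q_0|+\sup\ee^{|y|}|f(y)|\big).
\end{equation}
The same holds on ${]-\infty,-Y]}$.

For $f=0$ we let $Q_0$ run through a basis on each side and extend the four solutions to $\R$. The determinant $\mathcal E_a(\sigma)$ of their Cauchy data at $0$ is an Evans function: it vanishes exactly if there is a solution with $0<|P|_\R<\infty$. Lemma \ref{le:MaxPr}, applied to $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, shows $\mathcal E_a(0)\ne0$.

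Suppose $a^j/|a^j|\to a/|a|$ almost everywhere. Then \eqref{eq:Tail}, the Arzel\`a--Ascoli theorem, and uniqueness give $\mathcal E_{a^j}\to\mathcal E_a$ pointwise and boundedly, and hence locally uniformly. By Hurwitz's theorem, if $a$ is unstable, then so is $a^j$ for large $j$.

\STEP{Step 2. An instability without drift:} Let $(d_1,d_2,d_3)=(1,b^2,\eps^{-2})$. With the unit vectors $e_l$ we set $a^0(x)=e_3$ for $|x|<\gamma b\eps$, $a^0(x)=e_2$ for $\gamma b\eps<|x|<1$, and $a^0(x)=e_1$ for $|x|>1$. We study $P''=s^2\sfN_{a^0}P$ in the sector $|\arg s|<\pi/4$. In the coordinates $u=P_1-P_2$ and $v=P_3-P_2$ it reads, in the three regions,
\begin{align*}
u''&=s^2\big(u-(1-b^{-2})v\big),& v''&=s^2b^{-2}v;\\
u''&=s^2u,& v''&=s^2\eps^2v;\\
u''&=s^2b^{-2}u,& (v-u)''&=s^2\eps^2(v-u).
\end{align*}
The even solution with $u(0)=u_0$ and $v(0)=v_0/\eps$ decays if and only if
\begin{equation}\label{eq:Match}
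u'+\frac sb\,u=0\quad\text{and}\quad(v-u)'+\eps s(v-u)=0\quad\text{at }x=1 .
\end{equation}
For $\eps\to0$ we have $\eps v(1)\to v_0$ and $v'(1)\to\gamma s^2v_0/b$. On ${]0,1]}$ the function $u$ tends to the solution of $u''=s^2u$ with $u(0)=u_0$ and $u'(0)=-\gamma b(1-b^{-2})s^2v_0$. Hence the determinant of the linear system \eqref{eq:Match} for $(u_0,v_0)$ converges locally uniformly to
\[
s^2\Big(\big(\sinh s+b^{-1}\cosh s\big)\big(1+\gamma s/b\big)+\gamma s\,(1-b^{-2})\Big).
\]
For $b\to\infty$ this tends to $s^2(\sinh s+\gamma s)$.

The segment from $10$ to $10+2\pi\mathrm i$ lies in the sector. Along it, $s^{-1}\sinh s$ does not vanish, and its argument changes from $0$ to $2\pi-\arctan(\pi/5)>\pi$. So it takes a negative value $-\gamma$, and this defines $\gamma$. By Hurwitz's theorem we can fix first a large $b$ and then a small $\eps<1/b$ such that the determinant has an isolated zero in the sector.

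\STEP{Step 3. Restoring the drift:} Put $a(y)=a^0(y/\delta)$ and $\sigma+1=\mu:=s^2/\delta^2$. In the variable $x=y/\delta$, equation \eqref{eq:P} with $f=0$ becomes $P''=\sfN_{a^0}(s^2P-\delta^2\frac x2P')$. For $x>1$ the functions $u$ and $v-u$ solve $d\phi''+\delta^2\frac x2\phi'=s^2\phi$ with $d=d_2$ and $d=d_3$, respectively. This equation has the solution
\[
\phi(x)=\int_0^\infty\xi^{2\mu}\,\ee^{-(\xi+\delta x)^2/(4d)}\dd\xi,\qquad\text{with }\ \frac{\phi'(0)}{\phi(0)}=-\frac{\delta\,\Gamma(\mu+1)}{\sqrt d\;\Gamma(\mu+\frac12)},
\]
which has Gaussian decay at $+\infty$. By Stirling's formula the quotient tends to $-s/\sqrt d$ for $\delta\to0$. Thus $\phi/\phi(0)\to\ee^{-sx/\sqrt d}$ in $\mathrm C^1([0,1])$, locally uniformly in the sector.

Consequently, the determinant for matching even solutions to these decaying solutions at $x=1$ converges to the determinant of Step 2. For small $\delta$ it has a zero $s$ near the one found there, and then $\operatorname{Re}\sigma=\operatorname{Re}(s^2)/\delta^2-1>0$. So $a$ is unstable.

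We approximate $a$ almost everywhere by continuous positive functions and use Step 1. This gives a continuous $\hat a:\R\to{]0,\infty[}^3$ and numbers $R,\eps_0>0$ such that
\begin{equation}\label{eq:Open}
\text{every coefficient $\wt a$ with $\max_l|\wt a_l-\hat a_l|\le\eps_0$ on $[-R,R]$ is unstable.}
\end{equation}

\STEP{Step 4. Nearly exhausted reactants:} Fix $0\le\lambda\in\mathrm C_c^\infty(\R)$ with $\lambda=1$ on $[-R-1,R+1]$. For $l=1,2,3$ and $|\eta|\le R+1$, let $\Theta_l(\eta,\cdot)$ solve $\calL_l\Theta_l=\lambda$ with zero Cauchy data at $y=\eta$. This function is bounded and positive for $y\ne\eta$, and it is affine in $E_l(y)$ near $\pm\infty$. For $|y|\le R+1$ it equals $(y-\eta)^2/(2d_l)+O(|y-\eta|^3)$. Hence, uniformly for $|y|\le R$,
\[
\frac1{\pi\sqrt{2d_l}}\int_{-R-1}^{R+1}\frac{\theta\,\hat a_l(\eta)}{\theta^2+\Theta_l(\eta,y)}\dd\eta\ \to\ \hat a_l(y)\quad\text{for }\theta\to0^+ .
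\]
We fix a small $\theta$ and replace the integrals by Riemann sums. This gives a finite set $\mathcal I_0$ of species with types $l(j)\in\{1,2,3\}$, all of which occur. It also gives negative rationals $\nu_j$ and functions $Z_j=-\theta^2-\Theta_{l(j)}(\eta_j,\cdot)$ such that
\begin{equation}\label{eq:Approx}
\calL_{l(j)}Z_j=-\lambda\ \text{ on }\R,\qquad\Big|\sum_{j\in\mathcal I_0,\ l(j)=l}\frac{\nu_j}{Z_j}-\hat a_l\Big|\le\frac{\eps_0}2\ \text{ on }[-R,R].
\end{equation}
These species are kept fixed from now on.

\STEP{Step 5. Abundant species:} We add species that restore the equilibrium condition but hardly change the coefficient. Since $d_3=d^*$, the function $\sum_{\mathcal I_0}\nu_j\log|Z_j|$ is a $\mathrm C^1$ function of $E=E_3(y)\in[0,1]$.

The logarithms of positive affine functions span a dense subspace of $\mathrm C^1([0,1])$. Indeed, they include the constants, and a measure that annihilates all derivatives $\xi/(1+\xi E)$ with $\xi>0$ has vanishing moments. Hence there are finitely many positive affine functions $\ell_j$ and nonzero rationals $\nu_j$, $j\in\mathcal I_1$, for which
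\[
\sum_{\mathcal I_0}\nu_j\log|Z_j|+\sum_{\mathcal I_1}\nu_j\log\ell_j(E)
\]
is arbitrarily small in $\mathrm C^1([0,1])$. One further term with $\nu_j=1$ and $\ell_j$ close to $1$ makes it vanish at $E=0$ and $E=1$.

Let $z_3$ solve $\calL_3z_3=-\lambda$ with $z_3(\pm\infty)=0$; it has Gaussian decay. For $j\in\mathcal I_1$ we set $l(j)=3$ and $Z_j=\Lambda\operatorname{sign}(\nu_j)\,\ell_j(E_3)+z_3$, so that $\calL_3Z_j=-\lambda$. Given $\eps_1\in{]0,1[}$, we choose first $\mathcal I_1$ and then a large $\Lambda$ such that, on $\R$,
\begin{equation}\label{eq:Balance}
\Big|\sum_j\nu_j\log\frac{Z_j(y)}{Z_j(-\infty)}\Big|\le\eps_1\ee^{-|y|},\qquad\sum_{\mathcal I_1}\frac{\nu_j}{Z_j}\le\eps_1,\qquad\min_{\mathcal I_1}\operatorname{sign}(\nu_j)Z_j\ge1 .
\end{equation}

Consider the reaction with vector $\nu$, diffusion constants $d_{l(j)}$, states $C_\pm=(\nu_jZ_j(\pm\infty))_j$, and $w=C_-$. By \eqref{eq:Balance} we have $C_+\in\calM$. Multiplying $\nu$ by a common denominator makes the coefficients integers. This changes neither the constraint on $Z$ nor the direction of the coefficient $a$, so we keep the notation $\nu$.

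\STEP{Step 6. The exact profile:} Let $(\nu_j\wt Z_j)_j$ be the positive profile given by Theorem \ref{th:Unique}. The differences $\wt Z_j-Z_j$ satisfy \eqref{eq:Common} and have Gaussian decay. A solution of $\calL_l\phi=0$ with zero limits vanishes, so these differences depend only on the type. We write $\wt Z_j-Z_j=\psi_{l(j)}$ with $\psi:\R\to\R^3$.

By \eqref{eq:Balance} we have $|\sum_j\nu_j\log(\wt Z_j/Z_j)|\le\eps_1\ee^{-|y|}$, and each summand has the sign of $\psi_{l(j)}$. Where $\psi$ is not mixed, the same bound therefore holds for one fixed summand with $j\in\mathcal I_0$. With the notation \eqref{eq:m} this gives $|m(\psi)|\le K\eps_1\ee^{-|y|}$, where $K$ does not depend on $\eps_1$.

Let $P$ be the second primitive of $[\psi]$ that decays at $-\infty$. Step 1 of the proof of Lemma \ref{le:MaxPr} shows that $[D\psi]=P-\frac y2P'$ and $|P|_\R<\infty$. We claim
\begin{equation}\label{eq:Quant}
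|P|_\R\le K\sup\ee^{|y|}|m(\psi(y))|\quad\text{with }K=K(D),
\end{equation}
for all $\psi$ with Gaussian decay that satisfy \eqref{eq:Common}. Otherwise there are $\psi^k$ with $|P^k|_\R=1$ and $\ee^{|y|}m^k\to0$ uniformly, where $m^k=m(\psi^k)$. Choose measurable coefficients $a^k$ with $a^k\cdot(\psi^k-m^k\one)=0$. Then $P^k$ solves \eqref{eq:P} with $\sigma=0$ and $f=-m^k\sfN_{a^k}[D\one]$. Moreover, $|\psi^k|\le K(1+|y|)\ee^{-|y|}$ by \eqref{eq:Osc}.

Along a subsequence we have $\psi^k\overset*\rightharpoonup\psi^\infty$ in $\mathrm L^\infty$ and $P^k\to P^\infty$ in $\mathrm C^1_{\mathrm{loc}}$, and \eqref{eq:Tail} shows $P^\infty\ne0$. The differences of the components of $D\psi^k$ converge locally uniformly. Hence the minimum and the maximum of these components converge weakly$^*$ to those of $D\psi^\infty$, so $\psi^\infty$ is mixed. Lemma \ref{le:MaxPr} gives $\psi^\infty=0$. Then $P^\infty$ is affine and decaying, hence zero. This contradiction proves \eqref{eq:Quant}.

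By \eqref{eq:Quant} and \eqref{eq:Osc} we have $|\psi|\le K\eps_1$. Together with \eqref{eq:Approx} and \eqref{eq:Balance}, this shows that for small $\eps_1$ the coefficient $\wt a_l=\sum_{l(j)=l}\nu_j/\wt Z_j$ satisfies the condition in \eqref{eq:Open}. Hence it is unstable. If $(\zeta_1,\zeta_2,\zeta_3)$ is a corresponding eigenfunction, then $(\zeta_{l(j)})_j$ solves \eqref{eq:EVP} for the profile.
\end{proof}

\end{document}
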